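\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Op}{{\rm Op}^{\rm W}_N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\hB}{\hat B_N}
\newcommand{\TE}{T_{\rm E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Upper and lower bounds on the quantum variance of the baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along explicit sequences of dimensions $N$, we show that the quantum and classical correlations of the baker's map agree up to times of order $(\log N)^2/\log\log N$. For these $N$ the known bound $\cO(1/\log N)$ on the quantum variance improves to $\cO(\log\log N/(\log N)^2)$. We also show that the predicted decay $1/N$ fails along the powers of two, where some smooth observables have variance at least $N^{-0.771}$.
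\end{abstract}
\maketitle

\section{Introduction}

When a classical system is ergodic, most eigenstates of its quantisation equidistribute in the classical limit \cite{Schn,Zel1,CdV}. Much less is known about the speed at which they do so. The usual estimates compare quantum with classical evolution, and for a chaotic system this comparison normally ends at the Ehrenfest time, which is only logarithmic in Planck's constant.

We study this question for the baker's map $B$ of the torus $\T$. Its Balazs--Voros quantisation \cite{BV} is a unitary matrix $\hB$ of even size $N$, and its Ehrenfest time is $\TE=\log_2N$. Given an orthonormal eigenbasis $\{\varphi_{N,j}\}$ and an observable $a\in C^\infty(\T)$ with Weyl quantisation $\Op(a)$, the \emph{quantum variance} is
\[
S_2(a,N)=\frac1N\sum_{j=0}^{N-1}\Big|\la\varphi_{N,j},\Op(a)\varphi_{N,j}\ra-\int_{\T}a\Big|^2 .
\]
Degli Esposti, Nonnenmacher and Winn \cite{DNW} proved that $S_2(a,N)\le C(a)/\log N$, the analogue of the bounds of Zelditch \cite{Zel2} and Schubert \cite{Schu1} for smooth systems. Shou \cite{Sho1} has since obtained quantum ergodicity for $\hB$ in shrinking spectral windows. To our knowledge, the order $1/\log N$ has not been improved along any sequence of dimensions.

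Such an improvement cannot follow from hyperbolicity alone, since the logarithmic rate is attained by some eigenbases of cat maps \cite{Schu2}. Faster rates are known where there is an exact algebraic structure: for cat maps \cite{KR1,KR2}, and for random eigenbases of the periodic Walsh quantisation of $B$ \cite{Sho2}.

All our statements hold for every choice of eigenbasis. The main one is the following.

\begin{thm}\label{main}
There are absolute constants $K,C$ with the following property. Let $N\ge4$ be even, and suppose that
\begin{equation}\label{split}
N=M2^L+\delta,\qquad M\ge1\text{ odd},\quad L\ge1,\quad (M\log N)^K\le|\delta|\le N .
\end{equation}
Then, for every $a\in C^\infty(\T)$,
\[
S_2(a,N)\le C\,\|a\|_{C^3}^2\,\frac{\log(2M)\,\log|\delta|}{(\log N)^2}.
\]
\end{thm}

Every large even $N$ has the form \eqref{split} with $M=L=1$, and this choice gives back the bound of \cite{DNW}. The order improves when $\log(2M)\log|\delta|=o(\log N)$. The gain comes from theorem~\ref{corr}, which shows that quantum correlations remain classical up to times nearly as large as $\TE^2$.

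For a generic chaotic system, the arguments of \cite{FP,EFK} predict a variance of order $1/N$. As discussed in \cite{DNW}, the numerical results of \cite{EFK} for the baker's map appeared compatible with this law. Our second result shows that it does not hold as $N$ runs through all even integers.

\begin{thm}\label{lower}
Let $\gamma=2-\dfrac{7\zeta(3)}{\pi^2\log2}=0.7700\ldots$ There is a real observable $a=a(q)\in C^\infty(\T)$ such that
\[
S_2(a,N)\ge N^{-\gamma-o(1)}\qquad\text{as }N=2^k\to\infty .
\]
The observables satisfying this lower bound are dense in $C^\infty(\T)$.
\end{thm}

Powers of two are known from numerical work to be anomalous for $\hB$ \cite{ML,AV}. Slow power laws also occur for cat maps, for arithmetic reasons \cite{Kel}. Here the cause is a very large trace at the single time $2\TE+1$.

Theorem~\ref{main} has the following consequences.

\begin{cor}\label{maincor}
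Fix $a\in C^\infty(\T)$ and $A>0$, and let $N$ be even.

{\rm(i)} If $N\to\infty$ with $(\log N)^K\le|N-2^k|\le N^{o(1)}$, then $S_2(a,N)=o(1/\log N)$. If also $|N-2^k|\le(\log N)^A$, then
\[
S_2(a,N)\ll_{a,A}\frac{\log\log N}{(\log N)^2}.
\]

{\rm(ii)} For large $X$, the interval $[X,X+X(\log X)^{-A}]$ contains an $N$, independent of $a$, with $S_2(a,N)\ll_{a,A}(\log\log N/\log N)^2$.
\end{cor}

The dimensions for which we obtain $o(1/\log N)$ have density zero. Whether that bound holds for typical $N$, or for $N=2^k$, remains open. Theorem~\ref{lower} does not exclude the rate $1/N$ for typical $N$.

Sections~\ref{s:cl} and~\ref{s:qu} contain the definitions. In section~\ref{s:wp} we approximate a power of $\hB$ by an explicit operator on binary digits. This is a quantitative form of the semiclassical propagators of \cite{OS,SV}; for the qubit point of view see \cite{SC}. In section~\ref{s:long} we iterate this operator. Part of that argument reads a sum over paths in the space direction rather than the time direction, an idea taken from the theory of dual-unitary spin chains \cite{AWGG,BKP}. Section~\ref{s:tr} estimates the trace, and section~\ref{s:var} deduces the results above.

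\section{The classical baker's map}\label{s:cl}

On $\T=[0,1)^2$ the map is
\[
B(q,p)=\Big(2q-\epsilon,\frac{p+\epsilon}2\Big),\qquad\epsilon=\lfloor2q\rfloor .
\]
It moves the first binary digit of $q$ to the front of the expansion of $p$. A smooth function is within $\cO(2^{-w})$ of a function of the first $w$ digits of $q$ and $p$, and the digits are independent. Hence
\begin{equation}\label{mix}
\cK_{ab}(t):=\int_{\T}\bar a\;b\circ B^{-t}=\int\bar a\int b+\cO\big(2^{-|t|/2}\|a\|_{C^1}\|b\|_{C^1}\big).
\end{equation}

We identify an integer $n=\sum_{s<j}n_s2^s\in[0,2^j)$ with its word of digits, and write $\bar n=\sum_{s<j}n_s2^{j-1-s}$ for the reversed word. With $e(x)={\rm e}^{2\pi{\rm i}x}$, every even integer $\delta$ satisfies
\begin{equation}\label{action}
e(\delta n\bar n/2^j)=\prod_{s'<s}e\big(\delta\,2^{s'-s-1}n_sn_{s'}\big).
\end{equation}

\section{Quantised baker's map}\label{s:qu}

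Let $\cH_N\subset\ell^2(\Z)$ be spanned by the position states $|x\ra$, $0\le x<N$, and let $P$ be the projector onto it. Operators on $\cH_N$ are extended by zero. With $(\hat F_N)_{yx}=N^{-1/2}e(-xy/N)$, the quantum map is
\[
\hB=\hat F_N^{-1}\begin{pmatrix}\hat F_{N/2}&0\\0&\hat F_{N/2}\end{pmatrix}.
\]
For $a=\sum_{\mathbf k\in\Z^2}\tilde a(\mathbf k)e(k_2q-k_1p)$ one has $\Op(a)=\sum\tilde a(\mathbf k)T(\mathbf k)$, where
\[
T(\mathbf k)|x\ra=e\big(k_2(x+k_1/2)/N\big)\,|x+k_1\bmod N\ra .
\]

\subsection{Notations}
Constants in $\cO$ and $\ll$ are absolute unless indicated. We put $\la A,A'\ra=N^{-1}\Tr(A^\dagger A')$ and $\|A\|_2=\la A,A\ra^{1/2}$. The quantum correlation function is
\[
\hat\cK_{ab}(t)=\big\la\Op(a),\hB^t\Op(b)\hB^{-t}\big\ra .
\]
By Cauchy--Schwarz, $\sum(1+|\mathbf k|)|\tilde a(\mathbf k)|\ll\|a\|_{C^3}$. In sections~\ref{s:wp} and~\ref{s:long} observables are normalised so that this sum is at most $1$.

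We shall use the kernel
\[
\Phi(y)=\frac12\sum_\pm\Big(\frac{\sin\pi(y\pm1/4)}{\pi(y\pm1/4)}\Big)^2,\qquad\Phi_\beta(y)=\beta\Phi(\beta y).
\]
It is strictly positive, has integral $1$, and its Fourier transform vanishes outside $(-1,1)$. Moreover $\Phi(y)\sim1/(2\pi^2y^2)$, so $\Phi_{2\beta}(y)\le\Phi_\beta(y)$ when $\beta|y|$ is large.

A \emph{coupling} is a factor $e(\kappa\nu\nu')$, where $\nu,\nu'\in\{0,1\}$ are digits. Small couplings will be removed through the expansion
\begin{equation}\label{small}
\prod_ie(\kappa_i\nu_i\nu_i')=\sum_S\prod_{i\in S}\big(e(\kappa_i)-1\big)\nu_i\nu_i',
\end{equation}
whose coefficients have total modulus at most $\exp(2\pi\sum|\kappa_i|)$.

\section{Wavepackets}\label{s:wp}

For $z\in\Z$ and a dyadic interval $I\subset[0,1)$, define the unit vector
\[
\psi_{z,I}(x)=|I|^{-1/2}\int_Ie\big(p(x-z)\big)\,dp,\qquad x\in\Z .
\]
If $N'|I|$ is an integer, its discrete version is the unit vector of $\cH_{N'}$ given by
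\[
\psi^{N'}_{z,I}(x)=\frac{|I|^{-1/2}}{N'}\sum_{y\in N'I\cap\Z}e\big(y(x-z)/N'\big).
\]
Directly from the definitions,
\begin{gather}
|\psi_{z,I}(x)|\le|I|^{-1/2}|x-z|^{-1},\label{tail}\\
\psi_{z,I}(x)=\psi^{N'}_{z,I}(x)\int_0^1e\big(\theta(x-z)/N'\big)\,d\theta\qquad(0\le x<N').\label{disc}
\end{gather}

\subsection{Action of $\hB$ on position states}
Write $\hat\psi(p)=\sum_x\psi(x)e(-px)$. For $\epsilon\in\{0,1\}$ let $I^\epsilon=[\frac\epsilon2,\frac{\epsilon+1}2)$, and define $\cB_\epsilon$ on $\ell^2(\Z)$ by
\[
\widehat{\cB_\epsilon\psi}(p)=\sqrt2\;1_{I^\epsilon}(p)\,e(\epsilon Np)\,\hat\psi(2p-\epsilon),\qquad 0\le p<1 .
\]
These are isometries with orthogonal ranges, and
\begin{equation}\label{cov}
\cB_\epsilon\psi_{z,I}=\psi_{2z-\epsilon N,\,(I+\epsilon)/2}.
\end{equation}
Put $\cB=\cB_01_{x<N/2}+\cB_11_{x\ge N/2}$, which is an isometry, and $\cL=\cB_0+\cB_1$.

\begin{lem}\label{onestep}
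$\|\cB P-\hB\|_2^2+\|P\cL-\hB\|_2^2\ll N^{-1}\log N$.
\end{lem}
\begin{proof}
We have $\cB_\epsilon|x\ra=\psi_{z,I^\epsilon}$ with $z=2x-\epsilon N$. This $z$ lies in $[0,N)$ exactly when $x\in NI^\epsilon$, and then $\hB|x\ra=\psi^N_{z,I^\epsilon}$. By \eqref{tail}, the sum of $|\psi_{z,I^\epsilon}(x')|^2$ over pairs with exactly one of $z,x'$ in $[0,N)$ is $\cO(\log N)$. When both lie in $[0,N)$, \eqref{disc} and the bound for a geometric sum give
\[
|\psi_{z,I^\epsilon}(x')-\psi^N_{z,I^\epsilon}(x')|\ll(N-|x'-z|)^{-1}.
\]
The squares of these terms also sum to $\cO(\log N)$.
\end{proof}

Fix $j\ge1$ with $Q=2^j\le N$, and set $\lambda=(Q/N)^{1/4}$ and $d=\sqrt{QN}$. For $0\le x<N$ write $B^i(x/N,0)=(x_i/N,p_i)$ and $I_i=[p_i,p_i+2^{-i})$. Call $x$ \emph{regular} if $x_0,\dots,x_j$ all lie at distance more than $3d$ from $\{0,N/2,N\}$. Each $x_i$ is equidistributed on the multiples of $\gcd(2^i,N)\le d$, so the irregular $x$ have proportion $\cO(j\lambda^2)$.

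\begin{pro}\label{packet}
For $0\le i\le j$ we have $\ \frac1N\sum_{x<N}\|\hB^i|x\ra-\psi_{x_i,I_i}\|^2\ll j^2\lambda^2$.
\end{pro}
\begin{proof}
Lemma~\ref{onestep} and a telescoping sum give $\|\cB^iP-\hB^i\|_2\ll j\lambda$. By \eqref{tail}, the part of $\psi_{x_i,I_i}$ outside $[x_i-d,x_i+d]$ has norm $\cO(\lambda)$. For regular $x$, \eqref{cov} therefore gives $\cB\psi_{x_i,I_i}=\psi_{x_{i+1},I_{i+1}}+\cO(\lambda)$. Iterate, starting from $|x\ra=\psi_{x_0,I_0}$.
\end{proof}

For $1\le w\le s\le j-w$, associate to $a$ the function of $2w$ digits
\[
a_s(n)=a(0.n_{s-1}\dots n_{s-w},\ 0.n_s\dots n_{s+w-1}).
\]
It acts on $\cH_N$ by multiplication, with $n=\lfloor Qx/N\rfloor$.

\begin{cor}\label{egorov}
We have $\|\hB^{s-j}\Op(a)\hB^{j-s}-a_s\|_2\ll j\lambda+2^{-w}$. Consequently, for $s,\sigma\in[w,j-w]$ and every $m\ge0$,
\begin{equation}\label{reduce}
\hat\cK_{ab}(mj+\sigma-s)=\la a_s,\hB^{mj}\,b_\sigma\,\hB^{-mj}\ra+\cO(j\lambda+2^{-w}).
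\end{equation}
In particular $\hat\cK_{ab}(t)=\cK_{ab}(t)+\cO(j\lambda+2^{-w})$ for $0\le t\le j-2w$.
\end{cor}
\begin{proof}
Let $x$ be regular, $i=j-s$ and $\psi=\psi_{x_i,I_i}$. Up to $\cO(\lambda)$, this state is supported within $d=\lambda^2N$ of $x_i$, and $\hat\psi$ is supported in $I_i$. For $|k_1|\le d$ it follows that
\[
T(\mathbf k)\psi=e(k_2x_i/N-k_1p_i)\,\psi+\cO\big((1+|\mathbf k|)(\lambda+2^{-i})\big).
\]
For $|k_1|>d$ this is trivial, because $d\lambda\ge1$. Thus $\Op(a)\psi=a_s(n)\psi+\cO(\lambda+2^{-w})$, and proposition~\ref{packet} gives the first two claims. For the last one take $m=0$, and note that each value of $n$ has proportion $Q^{-1}(1+\cO(Q/N))$.
\end{proof}

\subsection{A model for $\hB^j$}
Assume \eqref{split}, so that $\delta$ is even. Define $r$ by $2^{r-1}\le|\delta|<2^r$, and put
\begin{equation}\label{param}
\begin{gathered}
w=\lfloor r/10\rfloor,\qquad\mu=\lceil\log_2M\rceil+2,\qquad j=L-2r,\\
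Q=2^j,\qquad H=4^rM,\qquad N_0=HQ=N-\delta .
\end{gathered}
\end{equation}
Suppose that $\mu r\le c_0\TE$ for a small absolute constant $c_0$. Then $0.9\,\TE\le j\le\TE$ and $N/Q\ge\delta^2$, so $\lambda\le|\delta|^{-1/2}$ and $d\ge Q|\delta|$. We take $K\ge200$ so large that $M\le2^w$, $j^{10}\le2^w$, and $r/\mu$ exceeds the absolute constants needed below.

Write the basis of $\cH_{N_0}$ as $|n,u\ra=|Hn+u\ra$, with $0\le n<Q$ and $0\le u<H$. Define unitary operators $G$ and $U$ by
\begin{equation}\label{model}
G|n,u\ra=H^{-1/2}\sum_{v<H}e\Big(\frac{\delta n(H\bar n+v)}{N_0}-\frac{uv}H\Big)|\bar n,v\ra,\qquad U=\hat F_{N_0}^{-1}G .
\end{equation}

\begin{pro}\label{block}
$\|\hB^j-U\|_2\ll j\lambda$, and $\lfloor Qx/N\rfloor=\lfloor x/H\rfloor$ for regular $x$.
\end{pro}
\begin{proof}
Let $x$ be regular, $n=\lfloor Qx/N\rfloor$ and $u=x-Hn$. Then $x_j=Qx-Nn=Qu-\delta n$ and $p_j=\bar n/Q$. Since $|\delta|n\le d$, regularity gives $0\le Qu<N_0$. This proves the second claim, and \eqref{model} gives $U|x\ra=\psi^{N_0}_{x_j,I_j}$.

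By \eqref{disc}, the restrictions of this vector and of $\psi_{x_j,I_j}$ to $[x_j-d,x_j+d]$ differ by $\cO(\lambda^2)$. Both are unit vectors, and the second has mass $1-\cO(\lambda^2)$ on that interval. They therefore differ by $\cO(\lambda)$. The other nonzero columns number $\cO(j\lambda^2N)$, and proposition~\ref{packet} concludes the proof.
\end{proof}

\section{Correlations beyond the Ehrenfest time}\label{s:long}

The aim of this section is the following result.

\begin{thm}\label{corr}
There is an absolute $c>0$ such that, under \eqref{split}, normalised observables satisfy
\[
|\hat\cK_{ab}(t)-\cK_{ab}(t)|\ll|\delta|^{-1/40}\qquad\text{for }|t|\le\frac{c\,(\log N)^2}{\log(2M)\log|\delta|}.
\]
\end{thm}

Until its proof we work on $\cH_{N_0}$, with traces normalised by $N_0$, and we fix $m\ge1$ with
\begin{equation}\label{mrange}
m\mu r\le c_0\TE .
\end{equation}
We expand operators in the orthonormal basis
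\[
W(\Delta,\xi)|x\ra=e(\xi x/N_0)\,|x+\Delta\bmod N_0\ra,\qquad(\Delta,\xi)\in(\Z/N_0\Z)^2 .
\]
Up to a phase, $\hat F_{N_0}^{-1}W(\Delta,\xi)\hat F_{N_0}=W(-\xi,\Delta)$. Translations with $M\mid\Delta$ will change only a few digits of $n$, and we can follow their evolution. The others change a macroscopic range of digits and need a different argument. They do not occur when $M=1$.

\subsection{Translations divisible by $M$}
On functions on $\Z/N_0\Z$, let $E_b$ average over each of the $2^b$ consecutive blocks of length $N_0/2^b$. Let $P_b$ project onto the frequencies $|\xi|\le2^b$. For $b+w\le j$,
\begin{equation}\label{EP}
\|(1-E_{b+w})P_b\|\ll2^{-w},\qquad\|(1-P_{b+w})E_b\|\ll2^{-w/2}.
\end{equation}
Indeed, on each class of frequencies modulo $2^b$, the operator $E_b$ projects onto a single unit vector. The modulus of its coefficient at $\xi$ is that of the mean of $e(\xi x/N_0)$ over a block. This is both $\cO(2^b/|\xi|)$ and $1-\cO(\xi^2/4^b)$, which gives \eqref{EP}.

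Fix an integer $\sigma\in[j/5,4j/5]$. For $\Delta\neq0$ define $t(\Delta)$ by $2^{t-1}\le|\Delta|/H<2^t$. For $j/6\le s\le\sigma$, let $\Lambda_s$ consist of the integer pairs with
\begin{equation}\label{cone}
0<|\Delta|\le2^{\sigma+r},\qquad2^{s+2r}\mid\Delta,\qquad|\xi|\le2^{j-s},\qquad2^{j-t(\Delta)}\mid\xi .
\end{equation}
These pairs have $t(\Delta)\le\sigma-r+1$, so there are $\cO(4^{\sigma-s})$ of them. Let $\cW_s$ be the span of the corresponding operators, and $\cW_s'$ the span of those with $M\mid\Delta$. Every element of $\cW_s$ has zero diagonal.

\begin{lem}\label{local}
{\rm(i)} If $f(n)$ has mean zero and depends only on the digits in $[\sigma-w,\sigma+w)$, then $UfU^{-1}$ is within $\cO(2^{-w/2}\|f\|_2)$ of $\cW_{\sigma-4r}$.

{\rm(ii)} If $A\in\cW_s'$ and $s-4r\ge j/6$, then $UAU^{-1}$ is within $\cO(\sqrt j\,2^{-w/2}\|A\|_2)$ of $\cW_{s-4r}$.
\end{lem}
\begin{proof}
(i) The function $GfG^{-1}$ has mean zero, lies in the range of $E_{\sigma+w}$, and has frequencies divisible by $2^{\sigma-w}$. Truncate it with $P_{\sigma+2w}$ and apply the Fourier transform.

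(ii) Split $A$ into at most $j$ orthogonal pieces according to $t=t(\Delta)$. It suffices to treat one piece with relative error $\cO(2^{-w/2})$. Such a piece is $\sum_lW(Hl,0)f_l$, where
\begin{equation}\label{lrange}
2^s\mid l,\qquad2^{t-1}\le|l|<2^t,
\end{equation}
and $f_l=P_{j-s}f_l$ has period $H2^t$.

Put $t'=t+w$. Replace $f_l$ by $E_{j-s+w}f_l$, and multiply it by the indicator that the digits in $[t,t')$ are not all equal. The relative error is $\cO(2^{-w/2})$. Adding $l$ now produces no carry beyond these digits. We have thus obtained a matrix $A(n',n)$ acting only on the digits in $[s-w,t')$, whose differences $l=n'-n$ satisfy \eqref{lrange}.

For its nonzero entries, $l^*=\bar n'-\bar n$ satisfies $2^{j-t'}\mid l^*$ and $|l^*|<2^{j-s+w}$. By \eqref{model}, conjugation by $G$ gives exactly
\[
\sum_{l^*}W(Hl^*,0)\,g_{l^*},\qquad g_{l^*}(y)=A(n',n)\,e(\delta l^*n'/Q)\,e(\delta ly/N_0),\quad y=H\bar n+v .
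\]
In the middle factor, delete the digits of $n'$ below $s-2r$. This costs a relative error $\cO(2^{w-r})$, and makes all the frequencies of $g=g_{l^*}$ divisible by $2^{s-2r}$.

On each block of $E_{t'}$, the function $g$ is a multiple of one plane wave, of frequency $|\delta l|\asymp2^{r+t}$. Hence
\[
\|E_{t'+2w}\,g\|\ll2^{3w-r}\|g\|,\qquad\|(1-E_{t'+r+w})g\|\ll2^{-w}\|g\|.
\]
By \eqref{EP}, with relative error $\cO(2^{-w/2})$ we may keep only the frequencies $\eta$ with $2^{t'+w}<|\eta|\le2^{t'+r+2w}$. The errors for different $l^*$ are orthogonal.

The Fourier transform now produces the pairs $(\Delta,\xi)=(-\eta,Hl^*)$. They satisfy the first three conditions of \eqref{cone} with $s-4r$ in place of $s$. Finally, $2^{t(\Delta)}>2^{t'+w}/H\ge2^{t'-2r}$ and $2^{j-t'+2r}\mid Hl^*$, which gives the fourth.
\end{proof}

\subsection{Summing over words}
Set $h=2w$. Call a word \emph{good} if it has no $w+1$ consecutive equal digits. The next lemma generates the weight $Q^{-1/2}e(\delta n\bar n/Q)$ digit by digit, as in \eqref{action}, using maps which are almost contractions. It applies equally to $-\delta$. For $\nu=n_0\dots n_{s-1}$, write $p(\nu)=0.n_{s-1}\dots n_0$.

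\begin{lem}\label{dual}
The spaces $\mathcal G_s$ of functions on good words of length $s$, $0\le s\le j$, carry Hilbert norms with these properties.

{\rm(a)} Words which differ in their last $h$ digits are orthogonal.

{\rm(b)} The map $\mathcal T:\mathcal G_s\to\mathcal G_{s+1}$, $(\mathcal Tf)(\nu\epsilon)=2^{-1/2}e(\delta\epsilon p(\nu)/2)f(\nu)$, has norm at most $1+\cO(2^{-w})$.

{\rm(c)} The element $1\in\mathcal G_0$ has norm at most $1$, and the functional $f\mapsto\sum_\nu f(\nu)$ on $\mathcal G_j$ has norm $\cO(2^r)$.
\end{lem}
\begin{proof}
Put $\eta=4^{-w-1}$ and $\beta=|\delta|2^{-h-w-2}$, so that $\beta\eta\gg2^w$. Suppose that a good word $\omega$ ends with exactly $i_0$ zeros and exactly $i_1$ ones; at least one of these numbers vanishes. Define
\[
D_\omega=[4^{i_0}\eta,\,1-4^{i_1}\eta],\qquad\rho_\omega=1_{D_\omega}*\Phi_\beta .
\]
Letting $\omega$ run over the possible last $\min(s,h)$ digits, set
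\[
\|f\|^2=\sum_\omega\int_\R|F_\omega|^2\rho_\omega,\qquad F_\omega(q)=\sum_{\nu\text{ ending in }\omega}f(\nu)\,e(\delta p(\nu)q).
\]
Property (a) is built in.

If two good words differ in their last $h+1$ digits, their values of $p$ differ by at least $2^{-h-w-2}$. Their cross term therefore vanishes, by the Fourier support of $\Phi_\beta$. We may thus compute $\|\mathcal Tf\|$ using the finer classes $\omega\epsilon$. A change of variables gives
\[
\|\mathcal Tf\|^2=\sum_\omega\int|F_\omega(q)|^2\sum_{\epsilon:\ \omega\epsilon\text{ good}}\rho_{\omega\epsilon}(2q-\epsilon)\,dq .
\]
The inner sum is $1_{D'}*\Phi_{2\beta}$, where $D'$ is the disjoint union of the intervals $(D_{\omega\epsilon}+\epsilon)/2$. The $\eta$-neighbourhood of $D'$ lies in $D_\omega$. Within distance $\eta/2$ of $D'$, the inner sum is at most $1$, while $\rho_\omega\ge1-\cO(1/(\beta\eta))$. At all other points it is at most $\rho_\omega$, since $\Phi_{2\beta}(y)\le\Phi_\beta(y)$ for $|y|\ge\eta/2$. This proves (b).

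For (c), choose a Schwartz function $\phi$ whose Fourier transform equals $1$ on $[-1,1]$. Then $F_\omega(0)=|\delta|\int F_\omega(q)\phi(\delta q)\,dq$. Since $\rho_\omega(q)\gg\beta^{-1}(1+q^2)^{-1}$, we get $|F_\omega(0)|^2\ll|\delta|\beta\int|F_\omega|^2\rho_\omega$. Apply Cauchy--Schwarz to the at most $2^h$ classes. The claim about $\mathcal G_0$ follows from $\int\rho_\omega\le1$.
\end{proof}

We next show that a translation which changes many digits produces cancellation.

\begin{lem}\label{gain}
Let $0\le z<Q$ have no $\mu$ consecutive equal digits in $[0,j/6)$, and put $n'=n+z\bmod Q$. Let $\Gamma_0,\Gamma_1,\dots$ be finitely many composable contractions between Hilbert spaces. Assume that $\Gamma_c$ depends only on the digits of $n$ and $n'$ in $(c-h,c]$. Then, for an absolute $c_1>0$,
\[
\Big\|\frac1Q\sum_{n<Q}e\big(\delta(n'\bar n'-n\bar n)/Q\big)\cdots\Gamma_1\Gamma_0\Big\|\ll2^{-c_1j/\mu}.
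\]
\end{lem}
\begin{proof}
In \eqref{action}, the couplings with $s-s'\ge2r$ have total size $\cO(j2^{-r})$. Remove them by \eqref{small}, absorbing the inserted digits into the $\Gamma_c$. This costs a bounded factor.

Put $\ell=\lfloor r/5\rfloor\ge h$. Choose at least $j/(30r)$ disjoint blocks $[b,b+4r)$ in $[0,j/6)$. In each block, let $\beta\in[0,2^{3\ell})$ be the integer formed by the digits of $n$ in $[b,b+3\ell)$. Let $\alpha$ be the word in $[b',b'+\ell)$, where $b'=b+r+2$.

At a place where $n_s=z_s$, the outgoing carry in $n+z$ equals $z_s$, whatever the incoming carry. Call the block \emph{isolated} if both $[b+3\ell,b+4\ell)$ and $[b'+\ell,b'+2\ell)$ contain such a place. For uniformly random $n$ these events are independent, and each fails with probability at most $2^{1-\ell}$.

Condition on everything except the variables $\alpha,\beta$ of the isolated blocks. In $n$ and $n'$, the variable $\beta$ then affects only the places $[b,b+4\ell)$, and $\alpha$ only $[b',b'+2\ell)$. On the first of these intervals, both $n$ and $n'$ spell $\beta$ plus a constant. So the only remaining phases involving two variables are the factors $e(\theta(\alpha)\beta)$, one for each isolated block, where
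\[
\theta(\alpha)=\delta\,2^b\sum_{b'\le s<b'+2\ell}2^{-s-1}(n_s'-n_s).
\]
No $\Gamma_c$ depends on two variables. The conditional average is therefore an ordered product, in which each isolated block contributes
\begin{equation}\label{bil}
2^{-4\ell}\sum_{\alpha,\beta}e(\theta(\alpha)\beta)A_\alpha A'_\beta,\qquad\|A_\alpha\|,\|A'_\beta\|\le1 .
\end{equation}
Factoring through the row $(A_\alpha)$ and the column $(A'_\beta)$ bounds its norm by $2^{-2\ell}$ times that of the matrix $(e(\theta(\alpha)\beta))$.

The large sieve \cite{MV} states that $(e(\theta_i\beta))_{i,\,0\le\beta<R}$ has squared norm at most $R+1/\varepsilon$ if the $\theta_i$ are $\varepsilon$-separated modulo $1$. Here $|\theta|\le1/4$, and distinct values differ by at least $2^{-2\ell-3}\ge2^{-3\ell}$. Hence \eqref{bil} has norm at most $(2\pi_*)^{1/2}$, where $\pi_*$ is the largest probability of a single value of $\theta(\alpha)$.

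The interval $[b',b'+\ell)$ contains $\nu=\lfloor\ell/(\mu+1)\rfloor$ disjoint triples $(s-1,s,s+1)$ with $z_{s-1}\ne z_s$. Call a triple active if $n_{s\pm1}=z_{s\pm1}$; this has probability $1/4$. In an active triple $n_s'=1-n_s$ and $n_{s+1}'=n_s$, and $n_s$ affects no other digit. With all other digits fixed,
\[
\theta=\text{const}-3\delta\,2^{b-2}\sum_{\text{active }s}2^{-s}n_s,
\]
which is injective in the active digits. Thus $\pi_*\le(7/8)^\nu$.

Averaging over the conditioning, each block contributes at most $\sqrt2\,(7/8)^{\nu/2}+2^{1-\ell}$. Since $r/\mu$ is large, this is at most $2^{-30c_1r/\mu}$ for an absolute $c_1>0$.
\end{proof}

\subsection{Translations not divisible by $M$}
Let $\Pi$ project onto the states $|n,u\ra$ with $n$ good. Put $U_0=1$ and $U_i=(U\Pi)^{i-1}U$. At most a proportion $j2^{-w}$ of the words are not good, so
\begin{equation}\label{cut}
\|U^i-U_i\|_2\le i\sqrt j\,2^{-w/2}.
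\end{equation}

\begin{pro}\label{nonlocal}
Let $(\Delta,\xi)\in\Lambda_s$ with $M\nmid\Delta$. Let $g(n)$, with $|g|\le1$, depend on $h$ consecutive digits. Then, for $0\le i\le m$,
\[
|\la g,U_iW(\Delta,\xi)U_i^\dagger\ra|\le2^{\cO(mr)-c_1j/\mu}.
\]
\end{pro}
\begin{proof}
For $i=0$ the scalar product vanishes. Otherwise it equals
\[
N_0^{-1}\sum_{x,y}e(\xi x/N_0)\,\overline{g(y)}\,\la y|U_i|x+\Delta\ra\,\overline{\la y|U_i|x\ra}.
\]
Expand this over two paths, using
\[
\la n^+,u^+|U|n,u\ra=\frac1{H\sqrt Q}\sum_{v<H}e\Big(\frac{Hn^+\bar n}Q+\frac{\delta n\bar n}Q+\cdots\Big).
\]
For fixed $u,u^+,v$, the omitted terms are affine in the digits of $n$ and $n^+$. At level $0$ the paths carry words $n$ and $n'=n+z\bmod Q$, where $z=\lfloor(u+\Delta)/H\rfloor$. At each of the levels $1,\dots,i-1$ they carry two good words, and at level $i$ a common word.

Fix this last word and all the variables $u,v$. Up to a factor $H^{\cO(m)}=2^{\cO(mr)}$, we are left with an average over $n$ and with $2i-2$ sums over good words. Each of these sums has weight $Q^{-1/2}e(\pm\delta n\bar n/Q)$.

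Place the digit of index $k$ at level $l$ in \emph{column} $k+2rl$. The phase $Hn^+\bar n/Q$ then couples column $c$ of one level to column $c'$ of the next with coefficient $M2^{c'-c-1}$. This is an integer when $c'>c$. The couplings with $c-c'\ge h$ have total size $\cO(mjM2^{-h})=\cO(1)$, and we remove them by \eqref{small}. Apart from the phases $\pm\delta n\bar n/Q$, the summand now has the form $\prod_c\phi_c$, where $|\phi_c|\le1$ and $\phi_c$ depends only on the columns $(c-h,c]$.

We sum over the good words one column at a time, in the tensor product of $2i-2$ spaces from lemma~\ref{dual}. At column $c$, apply $\mathcal T$ to each word which has a digit there, then multiply by $\phi_c$. By (a), this multiplication is a contraction. By (b), normalising all the maps $\mathcal T$ to contractions costs $\exp\cO(mj2^{-w})=\cO(1)$. By (c), the initial vector and the final summation cost $2^{\cO(mr)}$. What remains is the average in lemma~\ref{gain}.

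It remains to check the hypothesis on $z$. For $\mu\le b\le s$, the number $\Delta/(H2^b)$ is a non-integer multiple of $1/M$, because $M$ is odd. So $z/2^b$ has distance at least $1/M-2^{-\mu}>2^{-\mu}$ from $\Z$. The digits of $z\bmod Q$ in $[b-\mu,b)$ are therefore not all equal.
\end{proof}

\begin{proof}[Proof of theorem~\ref{corr}]
Exchanging $a$ and $b$ if necessary, assume $t\ge0$. If $t\le\TE/4$, corollary~\ref{egorov} with $j=\lfloor\TE/2\rfloor$ and $w=\lfloor\TE/10\rfloor$ gives an error $\cO(N^{-1/10})$.

Otherwise, for $c$ small, we have $\mu r\le c_0\TE$ and may use the parameters \eqref{param}. Write $t=mj+\sigma-s$ with $m\ge0$ and $s,\sigma\in[j/5,4j/5]$. If $m=0$, corollary~\ref{egorov} again suffices. If $m\ge1$, then \eqref{mrange} holds for $c$ small, and $\sigma-4mr\ge j/6$.

By \eqref{reduce} and proposition~\ref{block}, we may replace $\hat\cK_{ab}(t)$ by $\la a_s,U^mb_\sigma U^{-m}\ra$, with error $\cO(mj\lambda+2^{-w})$. By \eqref{mix}, the mean of $b_\sigma$ contributes $\cK_{ab}(t)+\cO(2^{-w})$. Let $A_0$ be $b_\sigma$ minus its mean.

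For $1\le i\le m$, project $UA_{i-1}U^{-1}$ orthogonally onto $\cW_{\sigma-4ir}$. Write the result as $A_i+A_i^\perp$, where $A_i\in\cW'_{\sigma-4ir}$ and $A_i^\perp$ involves only translations with $M\nmid\Delta$. All these operators have $\|\cdot\|_2\le1$. Lemma~\ref{local} gives
\[
\Big\|U^mA_0U^{-m}-A_m-\sum_{i=1}^mU^{m-i}A_i^\perp U^{i-m}\Big\|_2\ll m\sqrt j\,2^{-w/2}.
\]
Now $\la a_s,A_m\ra=0$, since $A_m$ has zero diagonal. The coefficients of each $A_i^\perp$ have total modulus $\cO(2^{4mr})$. Thus \eqref{cut} and proposition~\ref{nonlocal} yield
\[
|\la a_s,U^mA_0U^{-m}\ra|\ll m^2\sqrt j\,2^{-w/2}+2^{\cO(mr)-c_1j/\mu}.
\]
By \eqref{mrange}, the last term is at most $2^{-r}$ if $c_0$ is small. Since $m\le j$ and $j^{10}\le2^w$, all the errors are $\cO(2^{-w/4})=\cO(|\delta|^{-1/40})$.
\end{proof}

\section{A large trace for powers of two}\label{s:tr}

In this section $N=2^k$ and $t=2k+1$. Define $J:\Z\to\R$ by
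\[
J(0)=J(1)=-\tfrac14,\qquad J(u)=J(1-u)=2^{-u-1}\quad(u\ge2).
\]
Then $\sum J=0$ and $\sum|J|=1$.

\subsection{The trace formula}
The sum below is the periodic orbit sum of \cite{OS,SV}. To control the remainder at time $t$ we use a transfer operator of the kind studied in \cite{DDS}.

\begin{pro}\label{trace}
For $a=a(q)\in C_c^\infty(0,1)$,
\[
\Tr\big(\Op(a)\hB^t\big)=2^{-t/2}\sum_{\epsilon\in\{0,1\}^t}a(0.\epsilon_1\dots\epsilon_t)\,e\Big(\sum_{i<i'}J(i'-i-k)\epsilon_i\epsilon_{i'}\Big)+\cO\big(k^2\sqrt N\|a\|_{C^3}\big).
\]
\end{pro}
\begin{proof}
We first replace $\hB$ by $\cL$. Let $\mathcal E$ be the span of the functions $e(-zp)$ on $\R$, with $z\in[0,N)$ real. We regard $\cH_N$ as a subspace through $\psi\mapsto\hat\psi$. Define on $\mathcal E$
\[
\cR f(p)=2^{-1/2}\sum_{\epsilon=0,1}e\Big(-\epsilon N\,\frac{p+\epsilon}2\Big)f\Big(\frac{p+\epsilon}2\Big).
\]
Restricted to $[0,1)$, this is $\cL^\dagger$. Its iterates are
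\[
\cR^if(p)=2^{-i/2}\sum_{n<2^i}e\Big(-Nn\,\frac{p+\bar n}{2^i}\Big)f\Big(\frac{p+\bar n}{2^i}\Big).
\]
With $\beta=N/2^i$, the $n$th term has frequencies $z\in[\beta n,\beta(n+1))$.

Let $\|f\|_\beta^2=\int|f|^2\rho_\beta$, where $\rho_\beta=1_{[0,1]}*\Phi_\beta$. Terms with $|n-n'|\ge2$ are orthogonal for this norm, so a change of variables gives $\|\cR^if\|_\beta^2\le2\|f\|_N^2$. For $\beta\ge1$ we have $\rho_\beta(p)\asymp(1+\beta d)^{-1}(1+d)^{-1}$, where $d$ is the distance from $p$ to $[0,1]$. Hence $\rho_N\ll\rho_\beta$ for $1\le\beta\le N$. It follows that $\cR^i$ is uniformly bounded for $\|\cdot\|_N$ when $i\le k$, and therefore also when $i\le3k$.

Next,
\[
\sum_{x<N}\big\|(\cR-\hB^{-1})|x\ra\big\|_N^2\ll\log N .
\]
On $[0,1]$ this is lemma~\ref{onestep}. Outside $[0,1]$, the sum of the squared moduli is $\cO(N)$ at each point, while $\rho_N$ has integral $\cO(N^{-1}\log N)$. Telescoping $\cR^t-\hB^{-t}$ and restricting to $[0,1]$, we obtain $\|P\cL^t-\hB^t\|_2\ll k^{3/2}N^{-1/2}$.

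Since $\Op(a)$ multiplies by $a(x/N)$, it remains to evaluate $\sum_xa(x/N)\la x|\cL^t|x\ra$. Put $q=n/2^t$ and $p=\bar n/2^t$. By \eqref{cov}, this sum is
\[
2^{-t/2}\sum_{n<2^t}e(Nnp)\int_0^1e(\theta Nq)\sum_xa(x/N)\,e\big(x(p-\theta)+\theta x2^{-t}\big)\,d\theta .
\]
The function $u\mapsto\int_0^1e(\theta u)\,d\theta$ has derivative $\cO(1/(1+|u|))$. Dropping the term $\theta x2^{-t}$ therefore costs $\cO(k\|a\|_{C^0})$ in total.

Let $\hat a$ be the Fourier transform of $a$ on $\R$. By Poisson summation, the integral then equals $e(Nqp)a(q)$, with an error bounded by twice the integral of $|\hat a|$ over $|\xi|\ge N\operatorname{dist}(p,\Z)$. As $2^{t/2}\asymp N$, these errors contribute $\cO(\int(1+|\xi|)|\hat a|)=\cO(\|a\|_{C^3})$.

Finally, write $q=0.\epsilon_1\dots\epsilon_t$. Modulo $1$, the phase $Nnp+Nqp$ gives a pair of digits at distance $d$ the coefficient
\[
2^{k-d-1}+2^{d-k-2}+2^{-d-k-2}\equiv J(d-k)+2^{-d-k-2},
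\]
and a single digit the coefficient $2^{-k-2}$. The terms other than $J$ sum to $\cO(k/N)$ and may be dropped.
\end{proof}

\subsection{Positivity}
The couplings $J$ join each digit mainly to those half a period away. If we prescribe a short stretch of digits, they form an almost bipartite graph. Summing over one half will then give essentially nonnegative terms.

Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,1/2]$. For $\ell\ge1$, the observable
\[
a^{(\ell)}(q)=\chi(16^\ell q)-\chi\big(16^\ell(q-3\cdot2^{-2\ell-1})\big)
\]
has mean zero. From now on $\ell=\lfloor(\log k)^2\rfloor$.

Consider the integer intervals $X=(4\ell,k+\ell]$ and $S=(3\ell,k+1]$. For $\epsilon\in\{0,1\}^X$, extended by zero, and $Y\subset S$, put
\[
h_s=\sum_iJ(s-i)\epsilon_i\in[-\tfrac12,\tfrac12],\qquad g_s=\cos\pi h_s\ge0,\qquad Z_Y=\sum_\epsilon\prod_{s\in Y}g_s .
\]

\begin{lem}\label{surgery}
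There is an absolute $C$ such that the following holds for large $k$. Let $D$ be eight consecutive places in $X$, and let $Z_Y^D$ be the part of $Z_Y$ in which $D$ carries the word $01010101$. Then $Z_Y\le k^CZ_Y^D$. The same holds with both sums restricted by a condition on other places. Moreover $Z_Y\le k^CZ_{Y\cup\{s\}}$ for $s\in S$.
\end{lem}
\begin{proof}
The factor $g_s$ vanishes only on the pattern $\dots001100\dots$, with its ones at $s-1,s$, and on the complementary pattern. Let $\rho_s$ be the least radius around $s$ within which a sequence differs from each of the two. Then $g_s\ge1-2|h_s|\gg2^{-\rho_s}$.

Let $\epsilon'$ be obtained from $\epsilon$ by overwriting $D$ with the alternating word. Write $\rho_s=\rho_s(\epsilon')$ and $d=\operatorname{dist}(s,D)$. Neither pattern contains $010$, so $\rho_s\le d+7$. Also
\[
g_s(\epsilon)\le g_s(\epsilon')+\cO(2^{-d})\le g_s(\epsilon')\big(1+\cO(2^{\rho_s-d})\big).
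\]
The places with $\rho_s\le d/2$ give a bounded product. Distinct places satisfy $\min(\rho_s,\rho_{s'})\le|s-s'|+2$, since the changes of digit in a pattern determine its centre. Each dyadic range of $d$ thus contains $\cO(1)$ places with $\rho_s>d/2$, and these cost $k^{\cO(1)}$ altogether. As $\epsilon\mapsto\epsilon'$ is $256$-to-one, the first two claims follow.

For the last claim, choose $D\ni s$ if $s\in X$, so that $g_s(\epsilon')\gg1$. If $s\le4\ell$, then always $g_s\gg1$.
\end{proof}

\begin{lem}\label{Z}
$Z_S\ge N^{1-\gamma/2-o(1)}$.
\end{lem}
\begin{proof}
Define $\tilde h_s,\tilde g_s$ in the same way from a bi-infinite sequence of independent fair digits. Then $\tilde h_s$ is the sum of two independent uniform variables on $[-1/4,1/4]$. The Fourier series of $\log(2\cos\pi h)$ gives
\[
\mathbb E\log(2\tilde g_s)=\sum_{n\ge1}\frac{(-1)^{n-1}}n\Big(\frac{\sin(\pi n/2)}{\pi n/2}\Big)^2=\frac{7\zeta(3)}{2\pi^2}=\Big(1-\frac\gamma2\Big)\log2 .
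\]
For $s\in Y=(5\ell,k]$ we have $|g_s-\tilde g_s|\ll2^{-\ell}$, and $\mathbb P(\tilde g_s<1/k)\ll k^{-2}$. By the ergodic theorem, $\prod_{s\in Y}2g_s=N^{1-\gamma/2+o(1)}$ with probability tending to $1$. This bounds $Z_Y$ from below. By lemma~\ref{surgery}, restoring the other $2\ell+1$ factors costs $k^{\cO(\ell)}=N^{o(1)}$.
\end{proof}

\begin{pro}\label{big}
$\operatorname{Re}\Tr\big(\Op(a^{(\ell)})\hB^t\big)\ge N^{1-\gamma/2-o(1)}$.
\end{pro}
\begin{proof}
Apply proposition~\ref{trace}. Its remainder is $N^{1/2+o(1)}$, which is negligible because $\gamma<1$. The first bump of $a^{(\ell)}$ forces $\epsilon_1=\dots=\epsilon_{4\ell}=0$. The second does the same, except that $\epsilon_{2\ell}=\epsilon_{2\ell+1}=1$. In the argument of $\chi$ we may drop the digits beyond $X$, at a total cost $N^{o(1)}$.

The free digits lie in $X$, in $X'=(k+\ell,k+3\ell]$ and in $k+S$. Keep the couplings between $X$ and $k+S$, and those between $\{2\ell,2\ell+1\}$ and $X'$. Every other pair of possibly nonzero digits has $|i'-i-k|\ge\ell$, so its coupling is at most $2^{-\ell}$. Expand these small couplings by \eqref{small}.

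In the absence of inserted digits, summation over $\epsilon_{k+s}$ gives $1+e(h_s)=2e(h_s/2)g_s$. A term with $\nu$ small couplings alters at most $2\nu$ of these factors. Put $R=2^{-t/2}2^{k+1-\ell}=N^{-o(1)}$. By lemma~\ref{surgery}, all the terms with $\nu\ge1$ together contribute at most
\begin{equation}\label{err}
2RZ_S\sum_{\nu\ge1}\big(2\pi t^2k^{2C}2^{-\ell}\big)^\nu\ll k^{2C+2}2^{-\ell}RZ_S .
\end{equation}

For the second bump, the term $\nu=0$ vanishes: summation over $\epsilon_{k+2\ell+1}$ gives $1+e(J(0)+J(1))=0$. For the first bump it equals
\[
R\sum_{\epsilon\in\{0,1\}^X}\chi(0.\epsilon_{4\ell+1}\dots\epsilon_{k+\ell})\;e\Big(\frac12\sum_{s\in S}h_s\Big)\prod_{s\in S}g_s .
\]
Computing the partial sums of $J$, we find
\[
\frac12\sum_{s\in S}h_s=\vartheta+\cO(2^{-\ell}),\qquad\vartheta=\frac14\sum_{v\ge1}2^{-v}(\epsilon_{k+1+v}-\epsilon_{k+1-v}).
\]
The error here is absorbed in \eqref{err}. Since $|\vartheta|\le1/4$, every summand now has nonnegative real part.

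Keep only the sequences with the alternating word on the first eight places of $X$ and on $[k-2,k+5]$. For these, $\chi=1$ and $|\vartheta|\le1/8$. By lemma~\ref{surgery} they contribute at least $2^{-1/2}k^{-2C}RZ_S$, which dominates \eqref{err}. Lemma~\ref{Z} completes the proof.
\end{proof}

\section{Quantum variance}\label{s:var}

\begin{proof}[Proof of theorem~\ref{main}]
We may assume that $a$ is normalised and has mean zero. Let $T$ be the least integer with
\[
T\ge\frac{c(\log N)^2}{\log(2M)\log|\delta|}.
\]
As in \cite{Zel2,Schu1,DNW}, we use the fact that time averaging preserves the diagonal matrix elements in an eigenbasis. Thus
\[
S_2(a,N)\le\Big\|\frac1T\sum_{t=0}^{T-1}\hB^t\Op(a)\hB^{-t}\Big\|_2^2=\frac1T\sum_{|t|<T}\Big(1-\frac{|t|}T\Big)\hat\cK_{aa}(t).
\]
By theorem~\ref{corr} and \eqref{mix}, the right side is $\cO(T^{-1}+|\delta|^{-1/40})$. Finally $|\delta|^{-1/40}\le(\log N)^{-2}$, by \eqref{split}.
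\end{proof}

\begin{proof}[Proof of theorem~\ref{lower}]
Take any $a_0\in C^\infty(\T)$ and $\eta>0$. Let $u_\ell$ be independent and uniform on $[0,1]$, and put
\[
a=a_0+\eta\sum_{\ell\ge1}2^{-\ell^2}u_\ell\,a^{(\ell)} .
\]
The series converges in $C^\infty$, uniformly in the $u_\ell$. For $N=2^k$ and $\ell=\lfloor(\log k)^2\rfloor$, consider the inequality
\[
\Big|\Tr\Big(\Op\big(a-{\textstyle\int}a\big)\hB^{2k+1}\Big)\Big|\ge\eta\,k^{-2}2^{-\ell^2}\,\big|\Tr\big(\Op(a^{(\ell)})\hB^{2k+1}\big)\big| .
\]
Conditioning on all the variables except $u_\ell$ shows that it fails with probability at most $2k^{-2}$. By Borel--Cantelli, almost surely it holds for all large $k$.

The right side is at least $N^{1-\gamma/2-o(1)}$, by proposition~\ref{big}. Evaluating the trace in any eigenbasis and using Cauchy--Schwarz bounds the left side by $N\,S_2(a,N)^{1/2}$. The choice $a_0=0$ gives the first assertion, and letting $\eta\to0$ gives density.
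\end{proof}

\begin{proof}[Proof of corollary~\ref{maincor}]
Part (i) is theorem~\ref{main} with $M=1$. For (ii), choose $2^L$ between $\frac18X(\log X)^{-A}$ and $\frac14X(\log X)^{-A}$. Let $M$ be the least odd integer with $M2^L\ge X$, and $\delta$ the least even integer exceeding $(M\log2X)^K$. For large $X$, the integer $N=M2^L+\delta$ lies in the required interval and satisfies \eqref{split}. Both $\log(2M)$ and $\log\delta$ are $\cO_A(\log\log N)$.
\end{proof}

\end{document}
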